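\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Sparse Gaussian networks: a short proof]{A short proof of large deviations for the largest eigenvalue of sparse Gaussian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

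\begin{abstract}
Let $\lambda_1$ be the largest eigenvalue of the Erd\H{o}s--R\'enyi graph $\cG_{n,d/n}$, with $d$ fixed and independent standard Gaussian edge weights. Ganguly and Nam showed that
$$\P\big(\lambda_1\ge\sqrt{2(1+\delta)\log n}\big)=n^{-\psi(\delta)+o(1)}$$
for an explicit piecewise linear function $\psi$. We give a short, self-contained proof. The weights are truncated at a constant level, and one exponential moment is summed over all connected subgraphs. No bounds on component sizes or tree excess are needed, and the eigenvector is not decomposed. The same sum yields two more results.
\begin{enumerate}
\item (Structure): Conditioned on the upper tail event, the leading eigenvector is asymptotically uniform in modulus on one clique, and so are the weights. This holds for all $\delta>3$, and was known for large $\delta$.
\item (Lower tail): The stretched exponential lower tail of Ganguly and Nam follows in a few lines from Harris' inequality.
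\end{enumerate}
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Large deviations of the largest eigenvalue of a random matrix were first computed for the Gaussian ensembles \cite{BDG}, and much later for classes of Wigner matrices with sub-Gaussian entries \cite{GH}. Sparse matrices behave differently, because an atypical eigenvalue can be produced by a small piece of the underlying graph. For the unweighted graph $\cG_{n,d/n}$ this piece is a vertex of high degree, both typically \cite{KS} and in the large deviation regime \cite{BBG}.

Ganguly and Nam \cite{GN} discovered that with Gaussian edge weights the relevant piece is a clique, whose order grows with the size of the deviation. Their proof discards the small weights and studies the components of the remaining graph in detail. This approach was later carried over to Weibull weights \cite{GHN} and to directed networks \cite{Han}. Average degrees much larger than $\log n$ were treated by Augeri and Basak \cite{AB}, with other methods.

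The purpose of this article is to show that the study of the components can be dropped altogether. Three ideas of \cite{GN} are kept: planting a clique for the lower bound, splitting the weights into large and small ones, and comparing the spectral and Frobenius norms through the Motzkin--Straus theorem. The rest of the upper bound is replaced by one first moment estimate, Proposition \ref{p:key}. No result of \cite{GN} or \cite{BBG} is used.

\subsection{Setup and main results}
Fix $d>0$ and let $n>d$. A graph on $[n]=\{1,\dots,n\}$ is identified with its set of edges. Thus $|H|$ is the number of edges of $H$, $V(H)$ is the set of their endpoints, and every component of $H$ has an edge. A $k$-clique is a complete graph on $k$ vertices, and $\omega(H)$ is the largest $k$ such that $H$ contains one.

Let $X$ denote both $\cG_{n,d/n}$ and its adjacency matrix. Let $Y_{ij}=Y_{ji}$, $i<j$, be independent standard Gaussians, independent of $X$. Put $Z_{ij}=X_{ij}Y_{ij}$ and $Z_{ii}=0$. We write $\lambda_1(A)$ and $\|A\|$ for the largest eigenvalue and the operator norm of a symmetric matrix $A$, and $\lambda_1=\lambda_1(Z)$. For $\delta>-1$ and integers $k\ge2$, set
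\begin{equation}\label{e:phi}
\phi_\delta(k):=\frac{k(k-3)}{2}+\frac{1+\delta}{2}\,\frac{k}{k-1},\qquad \psi(\delta):=\min_{k\ge2}\phi_\delta(k),
\end{equation}
and let $\cM(\delta)$ be the set of minimizers. Finally, let $\cU_\delta:=\{\lambda_1\ge\sqrt{2(1+\delta)\log n}\}$.

The main theorem is \cite[Theorem 1.1]{GN}. (Numbered statements of \cite{GN} refer to its first arXiv version.)

\begin{theorem}[Upper tail]\label{t:upper}
For every $\delta>0$,
$$\lim_{n\to\infty}-\frac{\log\P(\cU_\delta)}{\log n}=\psi(\delta).$$
\end{theorem}

\begin{remark}[The rate function]\label{r:psi}
As a function of $\delta$, each $\phi_\delta(k)$ is affine with slope in $[\frac12,1]$. Hence
\begin{equation}\label{e:slope}
\tfrac12(\delta-\delta')\le\psi(\delta)-\psi(\delta')\le\delta-\delta'\qquad(-1<\delta'\le\delta).
\end{equation}
The increment $\phi_\delta(k+1)-\phi_\delta(k)=k-1-\frac{1+\delta}{2k(k-1)}$ is strictly increasing in $k$. So $\cM(\delta)$ has at most two elements, $\psi(\delta)=\phi_\delta(2)=\delta$ for $\delta\le3$, and $2\notin\cM(\delta)$ for $\delta>3$. In particular $\psi(\delta)>0$ for $\delta>0$.
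\end{remark}

The estimate behind Theorem \ref{t:upper} also describes the conditioned network.

\begin{theorem}[Structure]\label{t:structure}
Let $\delta>3$ and $\kappa>0$, and let $v$ be a unit eigenvector of $Z$ for $\lambda_1$. Conditioned on $\cU_\delta$, with probability tending to one, $X$ contains a $k$-clique $K$ with $k\in\cM(\delta)$ such that:
\begin{enumerate}[\rm(i)]
\item every clique of $X$ with at least four vertices is contained in $K$;
\item $|v_i^2-\frac1k|\le\kappa$ for every $i\in V(K)$;
\item $\big||Z_{ij}|/\sqrt{2(1+\delta)\log n}-\frac1{k-1}\big|\le\kappa$ for every edge $ij\in K$.
\end{enumerate}
\end{theorem}

By (i), $k=\omega(X)$, and $K$ is the only $k$-clique if $k\ge4$. This is \cite[Theorem 1.4]{GN}; for uniqueness when $k=3$ see Remark \ref{r:triangle}. Parts (iii) and (ii) imply \cite[Theorems 1.5 and 1.6]{GN}, which are averaged statements for sufficiently large $\delta$. The last result is \cite[Theorem 1.7]{GN}.

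\begin{theorem}[Lower tail]\label{t:lower}
For every $0<\delta<1$,
$$\lim_{n\to\infty}\frac1{\log n}\log\log\frac{1}{\P\big(\lambda_1\le\sqrt{2(1-\delta)\log n}\big)}=\delta.$$
\end{theorem}

\subsection{Organization of the article}
Section \ref{s:ideas} explains the argument. Sections \ref{s:spectral}--\ref{s:ub} contain the complete proof of Theorem \ref{t:upper}. Theorems \ref{t:structure} and \ref{t:lower} are proved in Sections \ref{s:structure} and \ref{s:lower}. Throughout, $g$ is a standard Gaussian, and we use the familiar estimate $\P(g\ge x)=\ee^{-(1+o(1))x^2/2}$ as $x\to\infty$.

\section{Key ideas of the proofs}\label{s:ideas}

\noindent\textit{Upper tail, lower bound.}
Call an edge high if its weight is at least $\sqrt{2(1+\delta)\log n}/(k-1)$. The high edges form an Erd\H{o}s--R\'enyi graph, and a $k$-clique in it forces $\cU_\delta$. The expected number of such cliques is $n^{-\phi_\delta(k)+o(1)}$.

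\medskip
\noindent\textit{Upper tail, upper bound.}
Once the small weights are removed, a large eigenvalue requires a component $H$ whose squared weights have a large sum $W(H)$. How large depends only on $\omega(H)$. In \cite{GN} the weights are truncated at $\sqrt{\varepsilon\log\log n}$, the components are shown to have $O(\varepsilon^{-1}\log n/\log\log n)$ edges, and the tail of $W(H)$ is estimated conditionally on the graph. Conditioning a weight to be large inflates its exponential moment, and over a component of the largest permitted size the loss is a power of $n$. To recover it, the eigenvector is split into large and small entries, which in turn requires bounds on degrees and tree excess \cite[Proposition 5.7]{GN}.

The loss disappears if one does not condition. For $\theta<1$ and a truncation level $M$, the probability that an edge survives and the exponential moment of its squared weight combine into the single factor
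$$\frac dn\,\E\big[\ee^{\theta g^2/2}\1_{|g|>M}\big].$$
This is at most $1/(3n)$ when $M$ is a large \emph{constant}. In other words, the truncated graph is still subcritical after exponential tilting. We can therefore take a union bound over all connected graphs, whatever their size and shape. A $k$-clique contributes $n^{-k(k-3)/2}$, and everything attached to it contributes at most $2^k$. Union bounds of this type are familiar from the theory of greedy lattice animals \cite{CGGK}.

\medskip
\noindent\textit{Structure and lower tail.}
In the same sum, a wrong clique number, surplus weight or an additional clique each costs a power of $n$. What remains is a case of near equality in the Cauchy--Schwarz inequality. For the lower tail, the events in the union bound are increasing, so Harris' inequality bounds from below the probability that none occurs.

\section{Spectral bound for weighted graphs}\label{s:spectral}

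The outer inequality below is \cite[Proposition 3.1]{GN}; its unweighted case is due to Nikiforov \cite{Nik}. It is all that Theorems \ref{t:upper} and \ref{t:lower} need. The edgewise refinement, due to Liu and Ning \cite{LN}, has the same proof and is used in Section \ref{s:structure}. We include the argument, which is that of Motzkin and Straus \cite{MS} as adapted by Brada\v{c} \cite{Bra}.

\begin{proposition}\label{p:MS}
Let $A$ be a real symmetric matrix with entries $a_e$ on the edges of a nonempty graph $H$ and zeros elsewhere. Let $\omega_e$ be the order of the largest clique of $H$ containing $e$. Then
$$\lambda_1(A)^2\le2\sum_{e\in H}\frac{\omega_e-1}{\omega_e}\,a_e^2\le2\,\frac{\omega(H)-1}{\omega(H)}\sum_{e\in H}a_e^2.$$
\end{proposition}

\begin{proof}
Consider $Q(w)=2\sum_{ij\in H}\frac{\omega_{ij}}{\omega_{ij}-1}w_iw_j$ on probability vectors $w$, and take a maximizer with the smallest support. If the support contained two non-adjacent vertices, $Q$ would be affine under transfer of mass between them, and we could empty one of them without decreasing $Q$. So the support spans an $m$-clique, with $m\ge2$ since the maximum is positive. Its edges have $\omega_{ij}\ge m$, whence $Q(w)\le\frac m{m-1}(1-\sum_iw_i^2)\le1$. Now for any unit vector $u$, the Cauchy--Schwarz inequality gives
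\[
(u^\top Au)^2=\Big(2\sum_{ij\in H}a_{ij}u_iu_j\Big)^2\le Q(u_1^2,\dots,u_n^2)\cdot2\sum_{e\in H}\frac{\omega_e-1}{\omega_e}a_e^2. \qedhere
\]
\end{proof}

\section{Upper tail large deviations: lower bound}\label{s:lb}

\begin{proof}[Proof of Theorem \ref{t:upper}: lower bound]
Let $t=\sqrt{2(1+\delta)\log n}$ and $k\in\cM(\delta)$. The edges $e$ with $Z_e\ge t/(k-1)$ form a graph $\Gamma$ distributed as $\cG_{n,q}$, where
$$q=\frac dn\,\P\Big(g\ge\frac t{k-1}\Big)=n^{-1-\frac{1+\delta}{(k-1)^2}+o(1)}.$$
If a set $S$ spans a $k$-clique of $\Gamma$, the test vector $\1_S/\sqrt k$ shows that $\lambda_1\ge t$. The expected number of $k$-cliques in $\Gamma$ is
$$\mu=\binom nkq^{\binom k2}=n^{-\psi(\delta)+o(1)}=o(1).$$
For each $k$-set $S$, consider the event that $S$ spans a clique of $\Gamma$, no edge of $\Gamma$ leaves $S$, and $[n]\setminus S$ contains no $k$-clique of $\Gamma$. These events are disjoint, and the three requirements in each are independent. Since $nq\to0$,
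\[
\P(\cU_\delta)\ge\binom nkq^{\binom k2}(1-q)^{kn}(1-\mu)=(1-o(1))\mu=n^{-\psi(\delta)+o(1)}. \qedhere
\]
\end{proof}

\section{Upper tail large deviations: upper bound}\label{s:ub}

Fix $\theta\in(0,1)$, which will eventually tend to $1$. Since $\E\,\ee^{\theta g^2/2}<\infty$, there is a constant $M=M(d,\theta)>0$ with
\begin{equation}\label{e:M}
d\,\E\big[\ee^{\theta g^2/2}\1_{|g|>M}\big]\le\tfrac13.
\end{equation}
Let $X^{(1)}$ be the graph of edges $e\in X$ with $|Y_e|>M$. For a graph $H$, let $Z_H$ be the matrix that agrees with $Z$ on $H$ and vanishes elsewhere, and put $W(H):=\sum_{e\in H}Z_e^2$. We split
$$Z=Z^{(1)}+Z^{(2)},\qquad Z^{(1)}:=Z_{X^{(1)}}.$$

\subsection{The small weights}
Since $|Z^{(2)}_{ij}|\le MX_{ij}$, we have $\|Z^{(2)}\|\le M\|X\|$. Much sharper bounds on $\|X\|$ are known \cite{BBG}, but the following one suffices.

\begin{lemma}\label{l:X}
For all $c,C>0$ and all large $n$, we have $\P(\|X\|\ge c\sqrt{\log n})\le n^{-C}$.
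\end{lemma}

\begin{proof}
The norm $\|X\|^2=\lambda_1(X^2)$ is at most the largest row sum of $X^2$, that is, $\max_iD_i$ with $D_i=\sum_{j\sim i}\deg(j)$. Condition on the set $N$ of neighbors of $i$. Then $D_i\le|N|+2B$, where $B$ counts the edges that meet $N$ and avoid $i$, and $B$ is binomial with at most $n|N|$ trials. A binomial variable $B'$ with mean at most $m$ satisfies $\E\,\ee^{sB'}\le\exp(m\ee^s)$. Applying this to $B$ and then to $|N|$, we get for every $s>0$
$$\E\,\ee^{sD_i}\le\E\exp\big(|N|(s+d\ee^{2s})\big)\le\exp\big(d\exp(s+d\ee^{2s})\big)=:C_s.$$
Hence $\P(\max_iD_i\ge c^2\log n)\le C_s\,n^{1-sc^2}$, and $s$ is arbitrary.
\end{proof}

\subsection{Counting connected graphs}
The next lemma is a form of the standard bound on the number of connected subgraphs through given vertices.

\begin{lemma}\label{l:count}
For every $S\subset[n]$, we have $\sum_F(3n)^{-|F|}\le2^{|S|}$, where the sum is over all graphs $F$ on $[n]$, including the empty one, each of whose components meets $S$.
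\end{lemma}

\begin{proof}
We prove the bound for graphs on $U$, for all $S\subset U\subset[n]$, by induction on $|U|$. If $S=\emptyset$, only the empty graph is counted. Otherwise pick $i\in S$. The graph $F$ is determined by the set $N$ of neighbors of $i$ and by the graph it induces on $U\setminus\{i\}$. Each component of the latter meets $(S\setminus\{i\})\cup N$. By induction the sum is at most
\[
\sum_{N\subset[n]}(3n)^{-|N|}\,2^{|S|-1+|N|}=2^{|S|-1}\Big(1+\frac2{3n}\Big)^n\le2^{|S|-1}\ee^{2/3}\le2^{|S|}. \qedhere
\]
\end{proof}

\subsection{The first moment estimate}
Let $\cH$ be the set of nonempty connected graphs with vertices in $[n]$, and let $\cH_k=\{H\in\cH:\omega(H)=k\}$. For $H\in\cH_k$ and $\alpha>0$, define the event
$$\cB_H(\alpha):=\Big\{H\subset X^{(1)},\ \ W(H)\ge\frac k{k-1}\,\alpha\log n\Big\}.$$
By Proposition \ref{p:MS},
\begin{equation}\label{e:witness}
H\subset X^{(1)}\ \text{ and }\ \lambda_1(Z_H)\ge\sqrt{2\alpha\log n}\quad\Longrightarrow\quad\cB_H(\alpha)\text{ occurs}.
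\end{equation}

\begin{proposition}\label{p:key}
For all $\alpha>0$ and $k\ge2$,
$$\sum_{H\in\cH_k}\P(\cB_H(\alpha))\le\frac{2^k}{k!}\,n^{-\phi_{\theta\alpha-1}(k)},\qquad\text{and so}\qquad\sum_{H\in\cH}\P(\cB_H(\alpha))\le8\,n^{-\psi(\theta\alpha-1)}.$$
\end{proposition}

\begin{proof}
By independence of the edges and \eqref{e:M}, $\E[\ee^{\theta W(H)/2}\1_{H\subset X^{(1)}}]\le(3n)^{-|H|}$. Markov's inequality gives, for $H\in\cH_k$,
\begin{equation}\label{e:markov}
\P(\cB_H(\alpha))\le n^{-\frac{\theta\alpha}2\frac k{k-1}}\,(3n)^{-|H|}.
\end{equation}
Each $H\in\cH_k$ contains a $k$-clique $K$, and every component of $H\setminus K$ meets $V(K)$ because $H$ is connected. Lemma \ref{l:count} therefore gives
\begin{equation}\label{e:entropy}
\sum_{H\in\cH_k}(3n)^{-|H|}\le\binom nk(3n)^{-\binom k2}\,2^k\le\frac{2^k}{k!}\,n^{-\frac{k(k-3)}2}.
\end{equation}
Combine the two displays with \eqref{e:phi}, and use $\sum_k2^k/k!<8$.
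\end{proof}

\subsection{Proof of Theorem \ref{t:upper}: upper bound}\label{ss:proof}
For $\beta>0$ let
$$\cD:=\big\{M\|X\|\ge(1-\sqrt\theta)\sqrt{2\beta\log n}\big\}.$$
By Lemma \ref{l:X}, $\P(\cD)$ decays faster than any power of $n$. If $\lambda_1\ge\sqrt{2\beta\log n}$ and $\cD$ fails, then $\lambda_1(Z^{(1)})\ge\lambda_1-M\|X\|\ge\sqrt{2\theta\beta\log n}$. As $Z^{(1)}$ is block diagonal, some component $H$ of $X^{(1)}$ has $\lambda_1(Z_H)\ge\sqrt{2\theta\beta\log n}$. Thus, by \eqref{e:witness},
\begin{equation}\label{e:cover}
\big\{\lambda_1\ge\sqrt{2\beta\log n}\big\}\subset\cD\cup\bigcup_{H\in\cH}\cB_H(\theta\beta).
\end{equation}
Taking $\beta=1+\delta$ and applying Proposition \ref{p:key}, we obtain
$$\P(\cU_\delta)\le\P(\cD)+8\,n^{-\psi(\theta^2(1+\delta)-1)}.$$
Let $n\to\infty$ and then $\theta\to1$. Since $\psi$ is continuous by \eqref{e:slope}, Theorem \ref{t:upper} is proved. \qed

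\section{Structure conditioned on \texorpdfstring{$\cU_\delta$}{the upper tail event}}\label{s:structure}

Let $\delta>3$, $\beta=1+\delta$ and $t=\sqrt{2\beta\log n}$. Let $\gamma:=\min_{k\notin\cM(\delta)}\phi_\delta(k)-\psi(\delta)>0$. Given $\eta\in(0,1)$, choose $\theta$ so close to $1$ that
$$\tau:=(1-\theta^2)\beta<\min(\gamma,\eta,\tfrac12).$$
Then $1-\theta\le\tau/4$, so $\theta\ge7/8$, and $\phi_{\theta^2\beta-1}(k)\ge\phi_\delta(k)-\tau$ for every $k$. We enlarge $M$ so that \eqref{e:M} holds with $\frac16$ in place of $\frac13$. Then \eqref{e:markov} holds with $6n$ in place of $3n$. In this section, $C$ and implied constants depend only on $d$ and $\delta$.

\begin{lemma}\label{l:structure}
Outside an event of probability $o(\P(\cU_\delta))$, the following hold for every $k\ge2$, every $H\in\cH_k$ for which $\cB_H(\theta\beta)$ occurs, and every $k$-clique $K\subset H$:
\begin{enumerate}[\rm(a)]
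\item $k\in\cM(\delta)$;
\item $\cB_H((1+\eta)\beta)$ does not occur;
\item $\cB_{H'}(2)$ does not occur for any $H'\in\cH$ edge-disjoint from $H$;
\item no edge of $H\setminus K$ lies in a triangle of $H$;
\item every $4$-clique of $X$ is contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{t:upper} and the choice of $\tau$, it suffices to bound each failure probability by $Cn^{-\psi(\delta)+\tau-r}$ with $r\ge\min(\gamma,\eta,\frac12)$.

(a) Summing Proposition \ref{p:key} over $k\notin\cM(\delta)$ gives $r=\gamma$. From now on $k\in\cM(\delta)$.

(b) By \eqref{e:slope}, $\psi(\theta(1+\eta)\beta-1)\ge\psi(\theta\beta-1)+\theta\eta\beta/2\ge\psi(\delta)-\tau+\eta$. So Proposition \ref{p:key} gives $r=\eta$.

(c) The events $\cB_H(\theta\beta)$ and $\cB_{H'}(2)$ are independent. Applying Proposition \ref{p:key} twice gives $r=\psi(2\theta-1)=2\theta-1\ge\frac12$.

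(d) Deleting an offending edge from $H$ leaves a graph $H'\in\cH_k$ on the same vertices. If $|H'|=m$, there are at most $\binom{m+1}2\le2^m$ ways to put the edge back. So the sum of $(6n)^{-|H|}$ over such $H$ is at most $(6n)^{-1}\sum_{H'\in\cH_k}(3n)^{-|H'|}$. Now \eqref{e:markov} and \eqref{e:entropy} give $r=1$.

(e) Fix a $k$-clique $K$ and a $4$-clique $K'$ with $j\in\{1,2,3,4\}$ vertices outside $V(K)$. Their union $F$ has $|F|=\binom k2+6-\binom{4-j}2\ge\binom k2+j+2$. Put $a=\frac{\theta^2\beta}2\frac k{k-1}$. For $H\in\cH_k$ containing $K$, the event $\cB_H(\theta\beta)$ is independent of the edges in $F\setminus H$, so
$$\P\big(\cB_H(\theta\beta),\,F\subset X\big)\le n^{-a}(3n)^{-|H|}(d/n)^{|F\setminus H|}\le Cn^{-a-|F|}(3n)^{-|H\setminus F|}.$$
There are at most $2^6$ choices of $H\cap F$, and each component of $H\setminus F$ meets $V(F)$. By Lemma \ref{l:count}, the sum over $H$ is at most $Cn^{-a-|F|}$. Summing over the at most $Cn^{k+j}$ pairs $(K,K')$, and over $j$, gives $r=2$.
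\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
We work on $\cU_\delta$, outside $\cD$ and the exceptional event of Lemma \ref{l:structure}. As in Section \ref{ss:proof}, some component $H$ of $X^{(1)}$ has $\lambda_1(Z_H)^2\ge\theta t^2\ge(1-\eta)t^2$, and $\cB_H(\theta\beta)$ occurs. Let $k=\omega(H)$, let $K\subset H$ be a $k$-clique, and put $\rho=k/(k-1)$. By (a), $k\in\cM(\delta)$, so $k\ge3$. Part (i) follows from (e).

\medskip
\noindent\textbf{The weight concentrates on $K$.}
By (b), $2W(H)\le\rho(1+\eta)t^2$. By (d) and the edgewise bound of Proposition \ref{p:MS},
$$(1-\eta)t^2\le\frac2\rho W(K)+W(H\setminus K)\le(1+\eta)t^2-\Big(\frac2\rho-1\Big)W(H\setminus K).$$
As $2/\rho-1\ge\frac13$, we get $W(H\setminus K)\le6\eta t^2$, and so $\|Z_{H\setminus K}\|\le\sqrt{12\eta}\,t$. Also $\|Z^{(2)}\|\le\eta t$, since $\cD$ fails. Hence, with $R=Z^{(1)}-Z_H$,
$$\|Z-Z_K-R\|\le5\sqrt\eta\,t.$$

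\medskip
\noindent\textbf{The eigenvector concentrates on $K$.}
The matrix $R$ consists of the other components of $X^{(1)}$. It vanishes in the rows and columns of $V(K)$, and $\lambda_1(R)\le2\sqrt{\log n}\le t/\sqrt2$ by (c) and \eqref{e:witness}. Moreover $\lambda_1(Z_K)\le(1+\eta)t$, by (b) and Proposition \ref{p:MS}. With $s=\sum_{i\in V(K)}v_i^2$, it follows that
$$1\le\frac{v^\top Zv}t\le\frac{v^\top Z_Kv}t+\frac{1-s}{\sqrt2}+5\sqrt\eta\le s+\frac{1-s}{\sqrt2}+6\sqrt\eta.$$
Therefore $s=1-O(\sqrt\eta)$ and $v^\top Z_Kv/t\ge1-O(\sqrt\eta)$.

\medskip
\noindent\textbf{Uniformity.}
Expanding the squares, with all indices in $V(K)$, we find
$$\sum_{i\ne j}\Big(\frac{Z_{ij}}t-\rho v_iv_j\Big)^2+\rho^2\sum_i\Big(v_i^2-\frac sk\Big)^2=\frac{2W(K)}{t^2}-2\rho\,\frac{v^\top Z_Kv}t+\rho s^2.$$
The right side is at most $\rho(1+\eta)-2\rho(1-O(\sqrt\eta))+\rho=O(\sqrt\eta)$. Thus $v_i^2=1/k+O(\eta^{1/4})$ and $|Z_{ij}|/t=\rho/k+O(\eta^{1/4})$. Since $\rho/k=1/(k-1)$, parts (ii) and (iii) follow on taking $\eta$ small.
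\end{proof}

\begin{remark}[Triangles]\label{r:triangle}
For $3<\delta<23$ we have $\cM(\delta)=\{3\}$, and $K$ is singled out by its weights rather than by being the only triangle. Uniqueness of the largest clique, although included in the statement of \cite[Theorem 1.4]{GN}, does not hold in this range. Indeed, for some $c>0$, the graph $X$ has at least $cn$ isolated vertices outside an event of superpolynomially small probability. Adding a triangle on three of them cannot decrease $\lambda_1$, and multiplies the probability of the graph by at least $(d/n)^3$. There are of order $n^3$ choices, and a graph with two triangles arises in this way from at most two graphs. So, given $\cU_\delta$, the probability of two triangles is at least a constant times that of exactly one, up to an $o(1)$ error.
\end{remark}

\section{Lower tail large deviations}\label{s:lower}

We use Harris' inequality (\cite{Har}; see \cite[Theorem 2.15]{BLM}): if finitely many events are all decreasing in a finite family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.

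\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $\beta=1-\delta$ and $t=\sqrt{2\beta\log n}$. We have $\lambda_1\ge\max_eZ_e$, and each $Z_e$ exceeds $t$ independently with probability $q=n^{-2+\delta+o(1)}$. Hence
$$\P(\lambda_1\le t)\le(1-q)^{\binom n2}\le\exp\big(-n^{\delta+o(1)}\big).$$

For the other direction, fix $\theta\in(0,1)$ and use \eqref{e:cover}. The complements of $\cD$ and of the events $\cB_H(\theta\beta)$ are decreasing in the independent variables $X_e$ and $|Y_e|$. By \eqref{e:markov}, each $\P(\cB_H(\theta\beta))$ is at most $\frac13$, and $1-x\ge\ee^{-2x}$ on $[0,\frac13]$. Harris' inequality and Proposition \ref{p:key} give, for large $n$,
$$\P(\lambda_1\le t)\ge\P(\cD^c)\prod_{H\in\cH}\big(1-\P(\cB_H(\theta\beta))\big)\ge\frac12\exp\big(-16\,n^{-\psi(\theta^2\beta-1)}\big).$$
By Remark \ref{r:psi}, $-\psi(\theta^2\beta-1)=1-\theta^2(1-\delta)$, which tends to $\delta$ as $\theta\to1$.
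\end{proof}

\end{document}
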